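\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\proj}[1]{{\mathbb P}^{#1}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pic}{\operatorname{Pic}}

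\begin{document}
\title[Gorenstein liaison on a smooth hypersurface]{Lifted complete
intersections and Gorenstein liaison on a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Migliore and Nagel proved that the lifting of an Artinian monomial ideal is
glicci by cutting it into layers and removing them one at a time. We use
their lifting matrices in one step of a study of codimension two subschemes of a smooth hypersurface $X$, with
all links required to lie on $X$. The first main result classifies the even
Gorenstein liaison classes of curves when $X$ is a threefold containing a
line. The invariants are the Rao module and one element of a quotient of the
Grothendieck group of $X$. It follows that the Rao module alone is a complete
invariant on every smooth complex cubic or quartic threefold. The second main
result lists the smooth complex hypersurfaces on which every arithmetically
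Cohen-Macaulay subscheme of codimension two is glicci. They are the
hyperplanes, the surfaces, the threefolds of degree at most four, and the
four-dimensional quadric. On every other one these subschemes fall into
infinitely many classes.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Two curves in $\proj{3}$ are evenly linked exactly when their Rao modules
agree up to a shift \cite{rao1}. In particular the arithmetically
Cohen-Macaulay (ACM) curves make up a single class. Suppose now that
$\proj{3}$ is replaced by a smooth arithmetically Gorenstein (AG) variety $X$,
and that the links must lie on $X$. If one links codimension two subschemes by
intersections of $X$ with two hypersurfaces (CI-liaison), the classes are
still known \cite{rao2}, but the ACM subschemes fall into infinitely many of
them unless $X$ is linear. It is natural to allow every AG subscheme of
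codimension two in $X$ as a link (G-liaison). This theory was developed by
Casanellas, Drozd and Hartshorne \cite{CDH}; see \cite{H-survey} for a survey.
Extending the terminology of \cite{KMMNP}, a subscheme is {\em glicci on $X$}
if G-links on $X$ connect it to the intersection of $X$ with two
hypersurfaces. The basic problem is the following.

\begin{question}[cf.\ \cite{CDH}, \cite{H-survey}] \label{mainq}
For which $X$ is every ACM subscheme of codimension two glicci on $X$? If $X$
is a threefold, does the Rao module determine the even G-liaison class of a
curve, and if not, what is the missing invariant?
\end{question}

In \cite{CDH} the problem is translated into one about filtrations of ACM
sheaves on $X$. This gives an answer when those sheaves can be listed. Thus
the Rao module is shown there to be a complete invariant on the smooth quadric
threefold, and the structure of the classes was then studied in \cite{HMN}. In
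higher degree no such list is available, and to our knowledge the question has
remained open already for smooth cubic threefolds. On a general threefold
hypersurface of degree at least six every ACM bundle of rank two splits
\cite{MRR2}, so that G-liaison reduces to CI-liaison. Recently Somasundaram
\cite{som} showed that Cohen-Macaulay ideals of a nonregular ring need not be
glicci, and that filtrations of the required kind exist stably over
Gorenstein rings of Krull dimension two. He also proved that zeroschemes and
ACM curves are glicci in projective space, where the links are not confined to
a given $X$.

In this paper we answer the first part of Question \ref{mainq} for all smooth
complex hypersurfaces, and the second part for all smooth hypersurfaces in
$\proj{4}$ that contain a line. The latter include all those of degree at most
five. Let $\Gamma(X)$ be the Grothendieck group of graded modules over the
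coordinate ring of $X$, modulo free modules and twisted coordinate rings of AG
subschemes of codimension two. The first main result (Theorem \ref{main-th})
says that the even G-liaison classes of curves correspond bijectively to
pairs, taken up to a common shift, consisting of a module of finite length and
an element of $\Gamma(X)$. Over $\CC$ this group vanishes in degree at most
four, so Rao's theorem holds for G-liaison on all smooth cubic and quartic
threefolds (Corollary \ref{low-degree}). On a quintic threefold, by contrast,
G-liaison of ACM curves detects rational equivalence of points (Example
\ref{quintic}).

The second main result (Theorem \ref{list}) concerns a smooth complex
hypersurface $X$ of dimension $n \geq 2$ and degree $d \geq 2$. Every ACM
subscheme of codimension two is glicci on $X$ if and only if $n=2$, or $n=3$
and $d \leq 4$, or $n=4$ and $d=2$.

One step uses the lifting matrices from the proof by Migliore and Nagel \cite{MN} that liftings
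of Artinian monomial ideals are glicci. They cut the lifted scheme into layers
along the entries of a lifting matrix, and each layer is removed by a double
link. The layers of a lifted complete intersection on $X$ are AG even when
they are not cut out on $X$ by two equations. Moreover, by permuting the
entries of the matrix, any layer can be made the first or the last. We show
that this forces the modules built from such layers to be closed under
syzygies. If one layer is a linear space then its Artinian reduction is the
residue field, and from there one reaches every module up to direct summands.
A theorem of Thomason \cite{thomason} then identifies the remaining
obstruction. The step that removes one layer on $X$ is essentially taken from
\cite{CDH}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Let $K$ be an algebraically closed field, let $R = K[x_0,\dots,x_r]$, and let
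$X \subset \proj{r}$ be a smooth complete intersection of dimension
$n \geq 2$, with hyperplane class $H$. Its coordinate ring $A$ is a normal
Gorenstein domain of dimension $n+1$, regular away from the irrelevant ideal
$\fm$. If $n \geq 3$ then $\Pic X = \ZZ H$ by the Grothendieck-Lefschetz
theorem. Modules are finitely generated and graded, maps have degree zero,
$N^* = \Hom_A(N,A)$, and MCM means maximal Cohen-Macaulay. Two modules are
{\em stably isomorphic} if they become isomorphic after adding free summands.

A {\em subscheme} will always be a nonempty locally Cohen-Macaulay closed
subscheme $C \subset X$ of pure codimension two, and $I_C \subset A$ is its
saturated ideal. If $n=3$ we call $C$ a {\em curve}, and
$M(C) = H^1_\fm(A/I_C)$ is its Rao module. Subschemes $C$ and $D$ are {\em
directly G-linked} by an AG subscheme $Y$ if $I_Y : I_C = I_D$ and
$I_Y : I_D = I_C$. This is a {\em CI-link} if $I_Y \subset A$ has two
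generators.

We begin with the lifting construction of \cite{MN-lift} and \cite{MN},
allowing entries of any positive degree.

\begin{definition}
A {\em lifting matrix} is an array of forms $L_{j,i} \in R$ of positive
degree, $1 \leq j \leq e$, $1 \leq i \leq a_j$, whose row products
$F_j = \prod_i L_{j,i}$ form a regular sequence. Thus $(F_1,\dots,F_e)$ lifts
the monomial ideal $(y_1^{a_1},\dots,y_e^{a_e})$. A {\em cell} is a complete
intersection defined by one entry from each row. A {\em lifted section} of $X$
is a subscheme $W$ such that $I_W \subset A$ has two generators and
$A/I_W = R/(F_1,\dots,F_e)$ for some lifting matrix.
\end{definition}

The cells of a lifted section are AG subschemes of $X$.

\begin{lemma} \label{decomp}
Let $W$ be a lifted section and let $Y$ be one of its cells. Then $A/I_W$ has
two finite filtrations all of whose factors are twisted coordinate rings of
cells, such that
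\begin{itemize}
\item[(i)] in the first, the top factor is $A/I_Y$;
\item[(ii)] in the second, the bottom factor is a twist of $A/I_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $I_0 = (F_2,\dots,F_e)$ and write $F_1 = L_{1,1}F'$. The basic double link
$(F_1,\dots,F_e) = I_0 + L_{1,1}\cdot(I_0,F')$ gives an exact sequence
\[
0 \to R/(I_0,F')(-\deg L_{1,1}) \to A/I_W \to R/(I_0,L_{1,1}) \to 0 .
\]
Repeat this along the first row, and then along the other rows in each factor.
The result is a filtration by twisted coordinate rings of cells. The top
factor belongs to the first entries of the rows and the bottom factor to the
last entries. Permuting the entries within the rows does not change $W$, so
$Y$ can be put in either position.
\end{proof}

\begin{lemma} \label{has-section}
Let $X$ be a hypersurface containing a linear space $\Lambda$ of dimension
$n-2$. Then $\Lambda$ is a cell of a lifted section of $X$.
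\end{lemma}

\begin{proof}
This is clear for a hyperplane, so let the equation $F$ of $X$ have degree at
least two. Let $\ell_1,\ell_2,\ell_3$ be a general basis of the linear forms
vanishing on $\Lambda$, and write $F = \ell_1b_1+\ell_2b_2+\ell_3b_3$. The
linear spaces of dimension $n-1$ through $\Lambda$ cover $\proj{n+1}$, so
$F \notin (\ell_1,\ell_2)$. Hence
$(F,\ell_1,\ell_2) = (\ell_1,\ell_2,\ell_3b_3)$ has height three. The rows
$(\ell_1)$, $(\ell_2)$, $(\ell_3,b_3)$ form the required matrix.
\end{proof}

Next we recall the description of CI-liaison on $X$. Let $N$ be a module whose
associated sheaf is locally free. We call $N$ {\em orientable} if the
determinant of this sheaf is some $\cO_X(i)$, which is automatic for
$n \geq 3$. We call $N$ {\em admissible} if in addition it has depth at least
two and $\Ext^1_A(N,A)=0$. Admissible modules are reflexive and are closed
under extensions. Orientable MCM modules are admissible.

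\begin{theorem}[\cite{rao2}; see also \cite{nagel}, \cite{H-rao}] \label{rao}
\leavevmode
\begin{itemize}
\item[(i)] Every subscheme $C$ has an {\em N-type resolution}
$0 \to L \to N \to I_C \to 0$, with $L$ free and $N$ admissible. It is ACM if
and only if $N$ is MCM.
\item[(ii)] Two subschemes are evenly CI-linked if and only if their modules
$N$ are stably isomorphic up to a twist.
\item[(iii)] Let $0 \to N^* \to F \to I_D(a) \to 0$ be exact, with $F$ free
and $N$ admissible. Then any subscheme directly CI-linked to $D$ has an N-type
resolution whose middle term is stably isomorphic to a twist of $N$.
\end{itemize}
\end{theorem}

The following standard fact shows that every admissible module occurs.

\begin{lemma} \label{bourbaki}
Let $N$ be admissible of rank $s+1 \geq 2$, and let $m \gg 0$. A general map
$\lambda : A(-m)^s \to N$ is injective, and its cokernel is $I_C(t)$ for some
subscheme $C$ and some integer $t$.
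\end{lemma}

\begin{proof}
The sheaf $\widetilde N(m)$ is generated by $N_m$. Among matrices of size
$(s+1)\times s$, those not of maximal rank have codimension two. A dimension
count therefore shows that $\lambda$ is split injective in codimension one. At
primes of height at least two its cokernel has positive depth, by the depth
lemma. So the cokernel is torsion free of rank one, and by orientability it is
$I(t)$ for an ideal $I$ of height at least two. For $m \gg 0$ the module
$A(-m)$ is not a summand of $N$, so $I \neq A$. Finally $I$ has depth at least
two and is locally of projective dimension at most one on $X$. Hence it is the
saturated ideal of a subscheme.
\end{proof}

Thus every admissible module $N$ determines an even CI-liaison class, which is
unchanged by twisting $N$ or adding free summands. We write $N \approx N'$ if
the classes of $N$ and $N'$ lie in the same even G-liaison class.

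If $Y$ is an AG subscheme then $\Ext^1_A(I_Y,A)$ is cyclic, and a generator
gives the Serre extension
\begin{equation} \label{serre}
0 \to A(-a) \to E_Y \to I_Y \to 0,
\end{equation}
in which $E_Y$ is an orientable MCM module of rank two.

\begin{definition}
A module is {\em layered} if it has a finite filtration in which each factor
is either free or an orientable MCM module of rank two. It is {\em stably
layered} if it is stably isomorphic to a layered module.
\end{definition}

Layers can be removed by pairs of links. This is essentially one direction of
the criterion in \cite{CDH}; we prove it in the form that we need.

\begin{lemma} \label{remove}
Let $0 \to P \to N \to N' \to 0$ be exact, with $P$ stably layered and $N'$
admissible. Then $N$ is admissible and $N \approx N'$.
\end{lemma}

\begin{proof}
After adding a free summand to $P$ and $N$ we may assume that $P$ is layered.
The quotients of $N$ by the steps of the filtration of $P$ are extensions of
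admissible modules, hence admissible. So it is enough to treat one layer. If
$P$ is free then the sequence splits. Assume therefore that $P$ is orientable
and MCM of rank two. Adding a free summand to $N$ and $N'$, we may also assume
that $N'$ has rank $s \geq 1$.

Let $L = A(-m)^{s+1}$ with $m \gg 0$, and let $\lambda : L \to N$ be general,
with cokernel $I_C(t)$. By the dimension count in Lemma \ref{bourbaki}, the
composite $\lambda' : L \to N'$ is surjective in codimension one. It is not
surjective, since $m \gg 0$. Let $G(t)$ be the image of $P \to I_C(t)$. The
cokernel of $\lambda'$ is $(I_C/G)(t)$, so $G \subsetneq I_C$ and $G$ has
height two. The kernel of $P \to G(t)$ is reflexive of rank one, and by
orientability it is some $A(-a)$. It follows that $G$ has depth at least $n$
and that $\Ext^1_A(G,A)$ is cyclic. Thus $A/G$ is Gorenstein, and $G$ links
$C$ to a subscheme $D$ with $I_D = G : I_C$.

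The kernel of $\lambda'$ is $P \cap \lambda(L) = A(-a)$, so we have an exact
sequence
\[
0 \to A(-a) \to L \stackrel{\lambda'}{\longrightarrow} N' \to (I_C/G)(t)
\to 0 .
\]
Let $B$ be the image of $\lambda'$. Then $B^* = N'^*$, and dualizing gives
\[
0 \to N'^* \to L^* \to J(a) \to 0, \qquad (A/J)(a) \cong \Ext^1_A(B,A),
\]
for some ideal $J$. Since $\Ext^1_A(N',A)=0$, there is an injection
\[
\Ext^1_A(B,A) \to \Ext^2_A((I_C/G)(t),A).
\]
The target is a twist of $\Hom_A(I_C/G,A/G)$, so all associated primes of
$A/J$ have height two. At a prime of height two $N'$ is free, so the injection
is an isomorphism there. Its target is then the Matlis dual of $I_C/G$, whose
annihilator is $G:I_C$. Hence $J = I_D$. By Theorem \ref{rao} (iii), a CI-link
takes $D$ to a subscheme belonging to $N'$. This subscheme is two G-links away
from $C$.
\end{proof}

To decide which modules are stably layered we use the singularity category
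$\cS$, the quotient of the bounded derived category of graded $A$-modules by
the perfect complexes. Its Grothendieck group $K_0(\cS)$ is the Grothendieck
group of graded $A$-modules modulo the classes of the $A(i)$.

\begin{theorem} \label{categories}
\leavevmode
\begin{itemize}
\item[(i)] {\rm (Buchweitz \cite{buchweitz})} The category $\cS$ is equivalent
to the category of MCM modules modulo maps that factor through free modules.
In particular, every object is isomorphic to an MCM module. MCM modules $P$
and $P'$ are isomorphic in $\cS$ if and only if they are stably isomorphic,
and $\Hom_\cS(P,P'[1]) = \Ext^1_A(P,P')_0$.
\item[(ii)] {\rm (Thomason \cite[Theorem 2.1]{thomason})} Let $\cT \subset \cS$
be a full triangulated subcategory, closed under isomorphisms, such that every
object of $\cS$ is a direct summand of an object of $\cT$. Then an object lies
in $\cT$ if and only if its class lies in the image of
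$K_0(\cT) \to K_0(\cS)$.
\end{itemize}
\end{theorem}

\begin{definition}
Let $\Gamma(X)$ be the quotient of $K_0(\cS)$ by the classes of all
$(A/I_Y)(i)$, where $Y$ is an AG subscheme and $i \in \ZZ$. Equivalently, by
(\ref{serre}), we divide by the classes of all $E_Y(i)$. Twisting acts on
$\Gamma(X)$. For a subscheme $C$, let $\gamma(C) \in \Gamma(X)$ be the class
of $I_C$. It is also the class of the middle term of an N-type resolution.
\end{definition}

\begin{lemma} \label{invariant}
\leavevmode
\begin{itemize}
\item[(i)] If $C_1$ and $C_2$ are evenly G-linked, then there is an integer
$s$ with $\gamma(C_2) = \gamma(C_1)(s)$ and, when $n=3$, also
$M(C_2) \cong M(C_1)(s)$.
\item[(ii)] If $n \geq 3$, every element of $\Gamma(X)$ is a twist of
$\gamma(C)$ for some ACM subscheme $C$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may assume that $C_j$ is directly linked to $D$ by $Y_j$, for
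$j=1,2$. Let $(A/I_{Y_j})(s_j)$ be the canonical module of $Y_j$, and let
$\omega_D$ be that of $D$. Then
\[
I_{C_j}/I_{Y_j} \cong \Hom_A(A/I_D, A/I_{Y_j}) \cong \omega_D(-s_j),
\]
so $\gamma(C_j)$ is the class of $\omega_D(-s_j)$. For curves we also have
$M(C_j) \cong M(D)^\vee(-s_j)$, where $^\vee$ is the graded $K$-dual
\cite[Section 5.3]{migliore}. Take $s = s_1-s_2$.

For (ii), every element of $K_0(\cS)$ is the class of an object, hence of an
MCM module. Add $A^2$ to it and apply Lemma \ref{bourbaki}.
\end{proof}

\begin{lemma} \label{vanishing}
Assume that $n \geq 3$ and that $X$ contains a linear space $\Lambda$ of
dimension $n-2$. Suppose that for each $j \geq 2$ the Chow group $\CH^j(X)$ is
generated by classes $H^{j-2}\cdot[Y]$, with $Y$ an AG subscheme. Then
$\Gamma(X)=0$.
\end{lemma}

\begin{proof}
The Koszul complex over the polynomial ring $A/I_\Lambda$ shows that all
twists of $K = A/\fm$ vanish in $\Gamma(X)$. Hence $\Gamma(X)$ is the quotient
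of $K_0(X)$ by the classes of the sheaves $\cO_X(i)$ and $\cO_Y(i)$. Filter
$K_0(X)$ by codimension of support. The $j$-th graded piece is a quotient of
$\CH^j(X)$ \cite[Example 15.1.5]{fulton}. For $j \leq 1$ it is generated by a
combination of the $\cO_X(i)$. For $j \geq 2$ it is generated by linear
sections of AG subschemes $Y$, and their classes are combinations of the
$\cO_Y(i)$.
\end{proof}

Finally we collect the facts about algebraic cycles that will be used. We
write $\CH_k(X)_\QQ$ for $\CH_k(X)\otimes\QQ$.

\begin{theorem} \label{cycles}
Let $K = \CC$.
\begin{itemize}
\item[(i)] {\rm (\cite{roitman1}, \cite{roitman2})} The group $\CH_0(X)$ is
torsion free. It is $\ZZ$ if the degrees of the equations of $X$ add up to at
most $r$.
\item[(ii)] {\rm (\cite[Theorem 1]{BS})} If $\CH_0(X)=\ZZ$, then homological
and algebraic equivalence coincide for cycles of codimension two.
\item[(iii)] {\rm (\cite[Chapter 10]{voisin})} If the cycle class map is
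injective on $\CH_k(X)_\QQ$ for all $k \leq k_0$, then $H^{p,q}(X)=0$ whenever
$p \neq q$ and $q \leq k_0$.
\item[(iv)] {\rm (\cite[Chapter 10]{voisin})} The points of $X$ with a given
class in $\CH_0(X)_\QQ$ form a countable union of closed subsets.
\end{itemize}
\end{theorem}

A complex variety is not a countable union of proper closed subsets. So by
(iv), if $\CH_0(X)_\QQ$ is countable then all points have the same class. By
(iii), $\CH_0(X)_\QQ$ is therefore uncountable whenever $H^{n,0}(X) \neq 0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Liaison Classes and Glicci Subschemes}

The lifting matrix enters through the following lemma.

\begin{lemma} \label{stably-layered}
Assume that $X$ has a lifted section with a linear cell. Then every MCM module
whose class in $K_0(\cS)$ is zero is stably layered.
\end{lemma}

\begin{proof}
Let $W$ be the lifted section. Let $\cT \subset \cS$ be the smallest full
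subcategory that is closed under isomorphisms and extensions and contains $0$
and all $(A/I_Y)(i)$, where $Y$ is a cell of $W$.

The module $A/I_W$ has finite projective dimension, so it is zero in $\cS$.
Let $Y$ be a cell. By Lemma \ref{decomp} (i), the kernel of $A/I_W \to A/I_Y$
lies in $\cT$, and it is isomorphic in $\cS$ to $(A/I_Y)[-1]$. In the same way
Lemma \ref{decomp} (ii) shows that $(A/I_Y)[1]$ lies in $\cT$. Hence $\cT$ is
closed under both shifts, and so it is a triangulated subcategory.

By (\ref{serre}) we have $E_Y \cong (A/I_Y)[-1]$. Thus $\cT = \cT[-1]$ is also
the closure under extensions of the modules $E_Y(i)$. By Theorem
\ref{categories} (i), an extension in $\cS$ of two layered modules is
represented by an extension of modules, which is again layered. Therefore
every MCM module in $\cT$ is stably layered.

In view of Theorem \ref{categories} (ii), it remains to show that every MCM
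module $P$ is a summand in $\cS$ of an object of $\cT$. Let $\Lambda$ be the
linear cell. Its Artinian reduction $K$ has a finite free resolution over
$A/I_\Lambda$, so $K \in \cT$. Hence $\cT$ contains every module of finite
length. We conclude by a known argument for isolated singularities
(cf.\ \cite{schoutens}, \cite{takahashi}). MCM modules are locally free away
from $\fm$, so $\bigoplus_i \Hom_\cS(Z,Z(i))$ has finite length for every
object $Z$. Thus a high power of any form of positive degree acts as zero on
$Z$, and $Z$ is a summand of the cone of this action. Take a homogeneous
system of parameters $f_1,\dots,f_{n+1}$ of $A$ and choose large exponents
$t_1,\dots,t_{n+1}$ one after another. We find that $P$ is a summand of
$P/f_1^{t_1}P$, that this is a summand of $P/(f_1^{t_1},f_2^{t_2})P$, and so
on. The last module has finite length.
\end{proof}

By Lemma \ref{has-section}, the next theorem applies to every smooth
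hypersurface in $\proj{4}$ that contains a line.

\begin{theorem} \label{main-th}
Assume that $X$ has a lifted section with a linear cell.
\begin{itemize}
\item[(i)] ACM subschemes $C_1$ and $C_2$ are evenly G-linked if and only if
$\gamma(C_2) = \gamma(C_1)(s)$ for some $s \in \ZZ$. In particular, an ACM
subscheme $C$ with $\gamma(C)=0$ is glicci on $X$.
\item[(ii)] Let $n=3$. Curves $C_1$ and $C_2$ are evenly G-linked if and only
if there is an $s \in \ZZ$ with
\[
M(C_2) \cong M(C_1)(s) \quad \hbox{and} \quad \gamma(C_2) = \gamma(C_1)(s).
\]
Up to a common twist, every pair $(M,\gamma)$ with $M$ of finite length and
$\gamma \in \Gamma(X)$ comes from a curve.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{invariant}. For the converse, take
N-type resolutions of $C_1$ and $C_2$ and twist the first one by $s$. We
obtain admissible modules $N_1$ and $N_2$ with the same class in $\Gamma(X)$,
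and we must show that $N_1 \approx N_2$.

We first find an admissible module $N_0$ and exact sequences
\begin{equation} \label{common}
0 \to P_j \to N_0 \to N_j \to 0, \qquad j=1,2,
\end{equation}
in which the $P_j$ are MCM. In case (i), take a free module mapping onto both
$N_j$. In case (ii), both modules $H^2_\fm(N_j)$ are isomorphic to
$M = M(C_2)$. Choose an exact sequence
\[
0 \to N_M \to L_1 \to L_0 \to M \to 0
\]
with $L_0$ and $L_1$ free. Since $A$ has depth four, $N_M$ has depth at least
two, $H^2_\fm(N_M) \cong M$, and $H^3_\fm(N_M)=0$. By local duality
$\Ext^1_A(N_M,A)=0$, so $N_M$ is admissible. For modules $N$ of depth at least
two there is a natural isomorphism
\[
\Ext^2_A(M,N) \cong \Hom_A(M,H^2_\fm(N)).
\]
Every element on the left is represented by a map $N_M \to N$, and it
corresponds to the map induced on $H^2_\fm$. So there are maps $N_M \to N_j$
that induce isomorphisms on $H^2_\fm$. Extend both to surjections from
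$N_0 = N_M \oplus F$, with $F$ free. The long exact sequence of local
cohomology gives $H^i_\fm(P_j)=0$ for $i \leq 3$, so the kernels $P_j$ are
MCM.

The modules $P_1$ and $P_2$ are orientable and have the same class in
$\Gamma(X)$. Hence there are finite direct sums $E_1$ and $E_2$ of modules
$E_Y(i)$, with $Y$ running over AG subschemes, such that $P_1 \oplus E_1$ and
$P_2 \oplus E_2$ have the same class in $K_0(\cS)$. Let $Q$ be a first syzygy
module of $P_1 \oplus E_1$. It is orientable and MCM, and both modules
$P_j \oplus E_j \oplus Q$ have class zero. By Lemma \ref{stably-layered} they
are stably layered. From (\ref{common}) we get exact sequences
\[
0 \to P_j \oplus E_j \oplus Q \to N_0 \oplus E_j \oplus Q \to N_j \to 0 .
\]
Since $E_j$ is layered, two applications of Lemma \ref{remove} give
\[
N_j \ \approx\ N_0 \oplus E_j \oplus Q \ \approx\ N_0 \oplus Q .
\]
The right-hand side does not depend on $j$, so $N_1 \approx N_2$.

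Finally, given $(M,\gamma)$, choose an MCM module $P$ whose class is
$\gamma - [N_M]$, and apply Lemma \ref{bourbaki} to $N_M \oplus P \oplus A^2$.
\end{proof}

For the rest of this section we assume $K = \CC$. Recall that every
hypersurface of degree at most five in $\proj{4}$ contains a line. In the
next statement the cases $d=1$ and $d=2$ are due to \cite{rao1} and
\cite{CDH}.

\begin{corollary} \label{low-degree}
Let $X \subset \proj{4}$ be a smooth hypersurface of degree $d \leq 4$. Two
curves are evenly G-linked on $X$ if and only if their Rao modules are
isomorphic up to a shift. In particular, every ACM curve is glicci on $X$.
\end{corollary}

\begin{proof}
By Theorem \ref{main-th} it suffices to show that $\Gamma(X)=0$. By Theorem
\ref{cycles} (i), $\CH_0(X)$ is generated by the hyperplane section of a line.
Let $B \subset \CH_1(X)$ be the subgroup generated by $H^2$ and the lines on
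$X$. By Lemma \ref{vanishing} we need only prove that $B = \CH_1(X)$. We use
lines of maximal contact, as Roitman \cite{roitman1} did for zero-cycles.

Let $C \subset X$ be an integral curve. The lines through its generic point
form a $\proj{3}$ over the function field of $C$. Those having contact of
order at least $d$ with $X$ at this point are defined by forms of degrees
$1,\dots,d-1$. By B\'ezout's theorem these forms have a common zero over an
extension of some degree $\delta \leq 6$. So there are a smooth projective
curve $T$, a $\proj{1}$-bundle $S \to T$ with a section $\Sigma$, and a map
$f : S \to \proj{4}$ with the following properties. The fibers are embedded as
lines, $f_*[\Sigma] = \delta[C]$, and the pullback of the equation of $X$
vanishes to order at least $d$ along $\Sigma$.

Suppose that $f(S) \not\subset X$. The divisor $f^{-1}(X)$ has degree $d$ on
the fibers, so it is the sum of $d\Sigma$ and some fibers, which map to lines
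on $X$. Its image in $\CH_1(X)$ is the restriction to $X$ of
$f_*[S] \in \CH_2(\proj{4})$, hence a multiple of $H^2$. So
$d\delta[C] \in B$. Suppose instead that $f(S) \subset X$. On $S$ the divisor
$\Sigma - f^*H$ is linearly equivalent to a combination of fibers, and
$f_*[S] \in \Pic X$ is a multiple of $H$. So $\delta[C] \in B$. In both cases
$720\,[C] \in B$.

By Theorem \ref{cycles} (ii) and the Lefschetz hyperplane theorem, the classes
of degree zero in $\CH_1(X)$ are algebraically trivial. They therefore form a
divisible group, which must lie in $B$. As $B$ contains a line, we get
$B = \CH_1(X)$.
\end{proof}

\begin{example}
The conclusion of Corollary \ref{low-degree} also holds on a smooth
intersection $X$ of two quadrics in $\proj{5}$. Here the lifting matrix has
two split rows. Choose nondegenerate quadratic forms $q_1,q_2$ defining $X$.
Like any two quadrics in $\proj{5}$, their dual quadrics contain a common
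line. Let it be spanned by linear forms $\ell_1,\ell_2$. On the vector space
$\ell_1=\ell_2=0$ each $q_j$ has a radical of dimension two, so it is a
product $u_jv_j$ of linear forms. The intersection of $X$ with this $\proj{3}$
is a curve, because every surface on $X$ has degree divisible by four. Thus
\[
\left[
\begin{array}{cc}
\ell_1 & \\
\ell_2 & \\
u_1 & v_1 \\
u_2 & v_2
\end{array}
\right]
\]
defines a lifted section all of whose cells are lines. Moreover
$\CH_0(X)=\ZZ$, and $\CH_1(X)$ is generated by lines, as it is on every smooth
complex Fano complete intersection of index at least two \cite{TZ}. Hence
$\Gamma(X)=0$, and Theorem \ref{main-th} applies.
\end{example}

To treat hypersurfaces of higher dimension we need to know that they carry few
AG subschemes. The next lemma is known (cf.\ \cite{kleppe}, \cite{MRR1}), and
we include the short proof.

\begin{lemma} \label{rank-two}
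Let $X \subset \proj{n+1}$ be a smooth hypersurface of degree $d$, and let
$\cE$ be the bundle associated to an MCM module of rank two.
\begin{itemize}
\item[(i)] If $n \geq 5$ then $\cE$ is a direct sum of line bundles.
\item[(ii)] If $n=4$ then $H^1(\cE^\vee \otimes \cE)=0$, and there are only
countably many such bundles up to isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
On $\proj{n+1}$ there is a resolution $0 \to \cF_1 \to \cF_0 \to \cE \to 0$ by
sums of line bundles. Its second exterior power
\[
0 \to S^2\cF_1 \to \cF_1 \otimes \cF_0 \to \wedge^2 \cF_0 \to 0
\]
is exact on the left, and has homology $(S^2\cE)(-d)$ in the middle and
$\wedge^2\cE = \cO_X(c)$ on the right. Let $\mathcal B$ be the kernel of
$\wedge^2\cF_0 \to \cO_X(c)$. Breaking the complex into short exact sequences,
we obtain
\[
H^i_*((S^2\cE)(-d)) \cong H^{i-1}_*(\mathcal B)
\qquad \hbox{for } 2 \leq i \leq n-1 .
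\]
For $3 \leq i \leq n-1$ the right side is $H^{i-2}_*(\cO_X(c)) = 0$. By Serre
duality, $H^j_*(S^2\cE)=0$ for $1 \leq j \leq n-3$.

If $n \geq 5$ we get $H^1_*(\mathcal B)=0$. Then the generator of
$H^0_*(\cO_X(c))$ is a sum of wedge products of twisted sections of $\cE$. One
of these products is a nonzero constant, and its two factors split $\cE$.

If $n=4$, the vanishing in (ii) follows from
$\cE^\vee\otimes\cE \cong \cO_X \oplus (S^2\cE)(-c)$. Thus in any family of
bundles the members isomorphic to $\cE$ form an open set. All bundles occur in
countably many families of finite type, and the last claim follows.
\end{proof}

\begin{theorem} \label{list}
Let $X \subset \proj{n+1}$ be a smooth complex hypersurface of dimension
$n \geq 2$ and degree $d \geq 2$. Every ACM subscheme of codimension two is
glicci on $X$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $n=2$;
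\item[(ii)] $n=3$ and $d \leq 4$;
\item[(iii)] $n=4$ and $d=2$.
\end{itemize}
In all other cases there are infinitely many G-liaison classes of such
subschemes.
\end{theorem}

\begin{proof}
In the three listed cases $X$ contains a point, a line or a plane,
respectively. So Theorem \ref{main-th} applies, by Lemma \ref{has-section}. If
$n=2$, a prime filtration of $A/I_C$ has as factors twists of $K$ and of
coordinate rings of points. Points are AG, and $K$ is the quotient of the
coordinate ring of a point by a linear form. Hence $\gamma(C)=0$. Case (ii) is
Corollary \ref{low-degree}. On the four-dimensional quadric the Chow groups in
codimension at least two are generated by planes and their linear sections, so
$\Gamma(X)=0$ by Lemma \ref{vanishing}.

We turn to the other cases. A G-liaison class is the union of at most two even
classes, so it is enough to find infinitely many even classes.

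Let $n \geq 5$. By Lemma \ref{rank-two} every $E_Y$ is free, so every G-link
is a CI-link. Since $A$ is not regular, it has a non-free MCM module $P$. By
the Krull-Schmidt theorem, no two of the modules $P, P^2, P^3,\dots$ are
stably isomorphic up to a twist. Theorem \ref{rao} gives infinitely many
classes.

Now let $n=3$ or $n=4$. By Lemma \ref{invariant} it suffices to find a
homomorphism on $\Gamma(X)$ that is invariant under twisting and has infinite
image. If $\iota : X \to \proj{n+1}$ is the inclusion and
$z \in \CH^{j-1}(X)$, then $dH\cdot z = \iota^*\iota_* z$ is a multiple of
$H^j$. Hence the $j$-th component of the Chern character of the associated
sheaf defines a homomorphism
\[
\epsilon_j : K_0(\cS) \to \CH^j(X)_\QQ / \QQ H^j ,
\]
which is invariant under twisting. It takes the coordinate ring of a
subvariety of codimension $j$ to the class of that subvariety. A bundle of
rank two has $\ch_3 = (c_1^3-3c_1c_2)/6$, and $c_1$ is a multiple of $H$. So
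$\epsilon_3$ kills every $E_Y(i)$ and factors through $\Gamma(X)$. Its image
lies in a $\QQ$-vector space, so it is infinite as soon as
$\CH^3(X)_\QQ \neq \QQ H^3$.

If $n=3$ and $d \geq 5$, this inequality holds by Theorem \ref{cycles} (iii),
because $H^{3,0}(X) \neq 0$. If $n=4$ and $3 \leq d \leq 5$, then
$\CH_0(X)=\ZZ$ and $H^{3,1}(X) \neq 0$, so it holds by the same result with
$k_0=1$.

It remains to treat $n=4$ and $d \geq 6$. Here $H^{4,0}(X) \neq 0$, so
$\CH_0(X)_\QQ$ is uncountable, and so is the image of $\epsilon_4$. By Lemma
\ref{rank-two} the elements $\epsilon_4(E_Y)$ generate a countable subgroup.
Dividing by it, we obtain the required homomorphism on $\Gamma(X)$.
\end{proof}

\begin{remark}
For quadrics, Theorem \ref{list} also follows from the criterion of \cite{CDH}
and the known list of ACM sheaves. For $n \geq 5$ it is a direct consequence
of the splitting statement in Lemma \ref{rank-two}. These cases are included
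to make the list complete.

The hypothesis of Theorem \ref{main-th} cannot be omitted. On a general
hypersurface of degree at least six in $\proj{4}$ all G-links are CI-links
\cite{MRR2}. Let $P$ be a non-free MCM module and $Q$ a first syzygy module of
$P$. A curve $C$ belonging to $P \oplus Q$ is ACM and has $\gamma(C)=0$, but
by Theorem \ref{rao} it is not glicci on $X$.
\end{remark}

\begin{example} \label{quintic}
We illustrate the second invariant on a smooth quintic threefold $X$. For a
point $p \in X$, let $N_p$ be a third syzygy module over $A$ of the coordinate
ring of $p$. It is MCM, so Lemma \ref{bourbaki} applied to $N_p \oplus A^2$
gives an ACM curve $C_p$. We claim that $C_p$ and $C_q$ are evenly G-linked on
$X$ if and only if $p$ and $q$ are rationally equivalent.

Since $X$ contains a line, $\Gamma(X)$ is a quotient of $K_0(X)$, as in the
proof of Lemma \ref{vanishing}, and $\gamma(C_p) = -[\cO_p]$. Rationally
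equivalent points have the same class in $K_0(X)$, so Theorem \ref{main-th}
links the two curves. Conversely, suppose that the curves are evenly G-linked.
Applying $\epsilon_3$ shows that $[p]-[q]$ lies in $\QQ H^3$. It has degree
zero, so it is torsion, and it vanishes by Theorem \ref{cycles} (i). In
particular, every smooth quintic threefold carries uncountably many G-liaison
classes of ACM curves.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further Comments}

Theorem \ref{list} answers the first part of Question \ref{mainq} for smooth
complex hypersurfaces, whereas the classification in Theorem \ref{main-th}
requires a lifted section. We mention some problems that this leaves open.

\begin{enumerate}
\item The lifting matrix was used to show that the category $\cT$ in Lemma
\ref{stably-layered} is closed under shifts. Does the conclusion of Theorem
\ref{main-th} hold on every smooth AG threefold with Picard group $\ZZ H$ that
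contains a line? The remaining Fano threefolds are the first cases to examine.

\item Suppose that a smooth hypersurface in $\proj{4}$ contains no line but
carries an indecomposable ACM bundle of rank two. Are its even G-liaison
classes still determined by $M$ and $\gamma$?

\item Our proof adds large direct summands before it removes any layers. On a
cubic threefold, how many links are needed to take an ACM curve of given
degree to a complete intersection? If the curve is smooth, can all the
intermediate curves be chosen smooth?
\end{enumerate}

\end{document}
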